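\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Runaway electrons by a direct energy method]{Runaway electrons in the inhomogeneous Landau--Coulomb model: a direct energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

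\begin{abstract}
We study the Landau--Coulomb equation for electrons which are accelerated by a constant field and scattered by immobile ions. He, H\"ofer, Ji and Winter proved that, for a strong field and nearly Maxwellian data, the solution is global, its mean velocity grows linearly, its temperature grows logarithmically, and its rescaled profile converges to a Maxwellian. We give a short proof of their theorem.

The main observation is that the linearized equation admits an explicit dissipative energy with polynomial weight. The weight is the reciprocal of a Maxwellian to which a small polynomial tail has been added. One energy inequality, valid from the initial time, then replaces the coupled system of the original proof. We also obtain a slightly better decay rate and the leading coefficient of the temperature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

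In a fully ionized plasma, the friction on a fast electron decreases with its speed. An external electric field can therefore accelerate electrons without bound. This \emph{runaway} effect was described by Dreicer \cite{Dre}, and it is a serious concern in fusion devices. If the ions are taken to be infinitely heavy, the electron distribution $F(t,x,v)$, with $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$, obeys
\begin{equation}\label{main}
\pa_tF+v\cdot\na_xF+E\cdot\na_vF=Q(F,F)+\dv_v\big(a(v)\na_vF\big),\qquad F|_{t=0}=F_0.
\end{equation}
Here $E\in\R^3$ is constant, and the Landau--Coulomb operator is
\begin{equation}\label{Q}
Q(g,h)=\dv_v\big((a*g)\na_vh-(a*\na_vg)h\big),\qquad
a(z)=\frac1{|z|}\Big(\mathbf I-\frac{z\otimes z}{|z|^2}\Big),
\end{equation}
with convolution in $v$. The last term of \eqref{main} models the collisions with ions.

\subsection{Runaway problem}
For $F\ge0$ of mass one, define the mean velocity, the temperature and the associated Maxwellian by
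\begin{equation}\label{VT}
V=\iint vF\,dv\,dx,\qquad T=\frac13\iint|v-V|^2F\,dv\,dx,\qquad
M_{V,T}=\frac{e^{-|v-V|^2/(2T)}}{(2\pi T)^{3/2}}.
\end{equation}
We write $\mu=M_{0,1}$. Runaway means that $|V(t)|/\sqrt{T(t)}\to\infty$. The problem is to show that it occurs, to find the growth of $V$ and $T$, and to compare $F$ with $M_{V,T}$ for large times.

\subsection{Brief review of previous results}
We recall the work on which this paper depends, or to which it is closest.

\noindent$\bullet$ For the Landau equation without field and ions, the linearized operator was analyzed by Degond and Lemou \cite{DL}. Guo \cite{Guo} proved the stability of $\mu$ on the torus with Gaussian weights, and decay rates were obtained in \cite{SG}. The control of the fluid variables by a quadratic functional of the moments goes back to Kawashima \cite{Kaw}; see also \cite{Duan}.

\noindent$\bullet$ Polynomial weights are usually reached in one of two ways. The first is the semigroup enlargement method \cite{GMM}, applied to the Coulomb case by Carrapatoso and Mischler \cite{CM1}. The second is Caflisch's decomposition \cite{Caf} of the unknown into two functions which solve a coupled system; see for instance \cite{DLL}. A weight which is an inverse Maxwellian on a large ball and grows more slowly outside appears in \cite[Section 3]{CM2}. There it handles reflection at a boundary, while the decay still comes from semigroup arguments.

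\noindent$\bullet$ The runaway problem for \eqref{main} was solved in a perturbative regime by He, H\"ofer, Ji and Winter \cite{HHJW}. They point out that the ion term obstructs Gaussian weights, and that the time-dependent coefficients complicate the semigroup method. They use a Caflisch decomposition, and glue together an interior estimate for one component, an exterior estimate for the full unknown, and a micro-macro estimate for the other component. An initial time layer is treated separately. Local solutions are obtained by regularizing the ion term and passing to the limit.

\subsection{Main results}
We prove the following form of the main theorem of \cite{HHJW}. The spaces $X_k$ and $Y_k$ are those of that paper, and are recalled in Section \ref{notation}.

\begin{thm}\label{thm}
Let $k_0\ge17$, $k_1>k_0+3$, and
\[
\theta=\frac{k_1-k_0}{k_1-k_0+3/2},\qquad \theta+\theta^2\le q<2\theta .
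\]
Let $F_0\ge0$ have mass one, mean velocity $V_0$ and temperature $T_0>0$. There are $\vep_1,\vep_2,C>0$, depending only on $k_0,k_1,q,V_0,T_0$, such that the following holds. If $|E|^{-1}<\vep_1$ and
\begin{equation}\label{small}
T_0^{\frac32}\sum_{|\alpha|=0,2}\iint\big(\pa_x^\alpha(F_0-M_{V_0,T_0})\big)^2\Big\langle\frac{v-V_0}{\sqrt{T_0}}\Big\rangle^{2(k_1-4|\alpha|)}dv\,dx<\vep_2,
\end{equation}
then \eqref{main} has a global solution $F\ge0$ which belongs to $C([0,\tau];X_{k_1})\cap L^2(0,\tau;Y_{k_1})$ for every $\tau>0$. It is the only solution in $L^\infty(0,\tau;X_{k_0})\cap L^2(0,\tau;Y_{k_0})$. For all $t\ge0$,
\begin{equation}\label{decay}
T(t)^{\frac32}\sum_{|\alpha|=0,2}\iint\big(\pa_x^\alpha(F(t)-M_{V(t),T(t)})\big)^2\Big\langle\frac{v-V(t)}{\sqrt{T(t)}}\Big\rangle^{2(k_0-4|\alpha|)}dv\,dx\le C(1+t)^{-q},
\end{equation}
and
\begin{equation}\label{VTlong}
\Delta(t):=|V(t)-V_0-Et|+\Big|T(t)-T_0-\frac4{3|E|}\ln(1+|E|t)\Big|\le C|E|^{-\frac12}.
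\end{equation}
\end{thm}

\begin{rmk}
The choice $k_0=17$, $q=\theta+\theta^2$ gives Theorem 1.1 of \cite{HHJW} in full. Indeed, after decreasing $\vep_1$, \eqref{VTlong} implies $|V(t)-V_0-Et|\le T_0^{-1}$ and
\[
\frac14T_0+\frac4{3|E|}\ln(3+|E|t)\le T(t)\le\frac32T_0+\frac4{3|E|}\ln(3+|E|t).
\]
Uniqueness is stated in \cite{HHJW} for rescaled perturbations in $L^\infty(0,\tau;X_{k_1})\cap L^2(0,\tau;Y_{k_1})$. These spaces are preserved by the rescaling, so that class is contained in ours.
\end{rmk}

\subsection{Strategy of the paper}
The proof has three steps.

\smallskip
\noindent\underline{\it Step 1. Reduction and local theory.}
As in \cite{HHJW}, we rescale $F$ so that $M_{V,T}$ becomes $\mu$. For the local theory we freeze $V$ and $T$. The linear part then has time-independent coefficients, no differential equation for $V,T$ has to be solved, and the contraction principle applies.

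\smallskip
\noindent\underline{\it Step 2. A dissipative energy with polynomial weight.}
Let $L$ be the linearized collision operator, $n=\lr v^{-2l}$, and $\kappa>0$. We use the weight
\[
w=\frac1{\mu+\kappa n},
\]
which is equivalent to $\lr v^{2l}$. In the variable $\vphi=wf$ we have $f=\mu\vphi+\kappa n\vphi$, and hence
\begin{equation}\label{key}
\int(Lf)\,wf\,dv=\int L(\mu\vphi)\,\vphi\,dv+\kappa\int L(n\vphi)\,\vphi\,dv .
\end{equation}
The first term is the classical Dirichlet form. The second is coercive up to an error which involves only $\mu\vphi$ and carries the factor $\kappa$. The Dirichlet form and a Kawashima functional together control $\mu\vphi$, so this error is absorbed when $\kappa$ is small. The ion term is then estimated directly, since $w$ is of polynomial type.

One can view $\int wf^2$ as the minimum of the Caflisch energy $\int f_1^2/\mu+\int f_2^2/(\kappa n)$ over all splittings $f=f_1+f_2$. The minimizer is explicit, so no evolution equations for the two pieces are needed.

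\smallskip
\noindent\underline{\it Step 3. Continuation.}
The source term in the energy inequality is of size $(1+|E|t)^{-2}$, and its time integral is $|E|^{-1}$. Thus no initial layer is needed. Decay follows by interpolation between the indices $k_0$ and $k_1$.

\smallskip
The rescaling, the use of Hardy's inequality for the ion term, and the interpolation with exponent $\theta$ follow \cite{HHJW}. Lemmas \ref{upper} and \ref{garding} are variants of estimates in \cite{CM1}, and Lemma \ref{macro} is a version of Kawashima's construction. All of these are proved below. The new ingredient is the use of \eqref{key}. Apart from standard functional analysis, we quote only the classical Lemma \ref{classical}.

\subsection{Organization of the paper}
Sections \ref{reduction} and \ref{notation} contain the change of variables and the norms. Section \ref{Landau} gives the estimates for the collision terms, and Section \ref{local} the local theory. The moments are studied in Section \ref{growth}. Section \ref{energy} constructs the energy, and Section \ref{proof} proves Theorem \ref{thm}.

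\section{Reformulation around the standard Maxwellian}\label{reduction}

A \emph{frame} on $[0,\tau]$ is a pair $(V,T)\in W^{1,2}(0,\tau;\R^3\times\R)$ with $T>0$. It need not consist of the moments of $F$. To a frame we attach
\[
\nu=T^{-\frac32},\quad \om=\frac V{\sqrt T},\quad \beta=\frac1{\lr\om},\quad
U=\frac{T'}{2T}v+\frac{V'-E}{\sqrt T},\quad \zeta=\frac{|T'|}T+\frac{|V'-E|}{\sqrt T},
\]
and the operators
\[
Lf=Q(\mu,f)+Q(f,\mu),\qquad Bf=\dv_v\big(Uf+\nu\,a(v+\om)\na_vf\big).
\]

\begin{prop}\label{change}
Given a frame, define $G$ and $g$ by
\[
G(t,x,v)=\mu(v)+g(t,x,v)=T^{\frac32}F\Big(t,\,x+\int_0^tV\,ds,\,V+\sqrt T\,v\Big).
\]
Then $F$ solves \eqref{main} if and only if
\begin{equation}\label{eqg}
\pa_tg+\sqrt T\,v\cdot\na_xg=\nu Lg+\nu Q(g,g)+Bg+B\mu .
\end{equation}
\end{prop}

\begin{proof}
By the chain rule, $T^{3/2}$ times the left side of \eqref{main} becomes $\pa_tG+\sqrt Tv\cdot\na_xG-\dv_v(UG)$. Since $a$ is homogeneous of degree $-1$, $T^{3/2}$ times the right side becomes $\nu Q(G,G)+\nu\dv_v(a(v+\om)\na_vG)$. Finally, $Q(\mu,\mu)=0$.
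\end{proof}

We use two kinds of frames. In a \emph{constant frame}, $V$ and $T$ do not depend on time. In the \emph{moment frame}, they are given by \eqref{VT}, and then
\begin{equation}\label{zero}
\iint(1,v,|v|^2)\,g\,dv\,dx=0 .
\end{equation}
In the moment frame, the left sides of \eqref{small} and \eqref{decay} are $\|g(0)\|_{X_{k_1}}^2$ and $\|g(t)\|_{X_{k_0}}^2$.

\section{Notation and function spaces}\label{notation}

\subsection{Notation}
We write $\lr v=(1+|v|^2)^{1/2}$ and $f_-=\min\{f,0\}$. The operators $\na$ and $\dv$ without subscript act in $v$, and $(\cdot,\cdot)$ is the $L^2$ pairing on $\T^3\times\R^3$. The symbols $\ls$ and $\sim$ denote bounds up to constants. In Sections \ref{Landau} and \ref{local} these constants depend only on the weights and polynomials involved. Later they may also depend on $q,V_0,T_0$. They never depend on $E$ or $t$. Differential inequalities in time are meant in integrated form.

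\subsection{Function spaces}
For functions of $v$ and $l\in\R$, set
\[
|f|_l^2=\int\lr v^{2l}f^2dv,\qquad
|f|_{l,*}^2=\int\lr v^{2l-3}\big(f^2+|\na f|^2+|v\times\na f|^2\big)dv,
\]
and $|S|_{l,-}=\sup\{\int S\phi\,dv:\ |\phi|_{-l,*}\le1\}$. Test functions are dense for each of the first two norms and for their sum. For smooth $\psi$, the product rule gives
\begin{equation}\label{mult}
|\psi f|_{l-s,*}\ls|f|_{l,*}\qquad\text{if }|\psi|+\lr v|\na\psi|\ls\lr v^s.
\end{equation}
A smooth function $w(v)$ is a \emph{weight of order $l$} if $w\sim\lr v^{2l}$ and $|\na w|\ls\lr v^{2l-1}$. In that case $|wf|_{-l,*}\ls|f|_{l,*}$.

For functions of $(x,v)$, the $L^2_x$ norms of these three quantities are denoted by $\|f\|_l$, $\|f\|_{l,*}$ and $\|S\|_{l,-}$. With sums over $|\alpha|=0,2$, we put
\[
\|f\|_{X_k}^2=\sum\|\pa_x^\alpha f\|_{k-4|\alpha|}^2,\quad
\|f\|_{Y_k}^2=\sum\|\pa_x^\alpha f\|_{k-4|\alpha|,*}^2,\quad
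\|S\|_{Y_k'}^2=\sum\|\pa_x^\alpha S\|_{k-4|\alpha|,-}^2 .
\]
Up to equivalent norms, $X_k$ and $Y_k$ are the spaces of \cite{HHJW}. Translations and dilations in $v$ act on them boundedly and strongly continuously. Membership in the solution spaces of Theorem \ref{thm} therefore does not depend on the frame. Equations and initial conditions are understood in the sense of distributions, which is meaningful because $a\in L^2_{\rm loc}$.

From now on $k_0,k_1$ are as in Theorem \ref{thm}, and $k\in\{k_0,k_1\}$. Thus $k-4|\alpha|\ge9$.

\section{Landau operator and auxiliary tools}\label{Landau}

Let $\sigma=a*\mu$ and $\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. Let $P$ be the orthogonal projection onto $\cN$ in $L^2(\mu\,dv)$. The following facts are classical; see \cite{DL} and \cite[Lemmas 3 and 5]{Guo}, or \cite[Section 2]{CM1} for our normalization.

\begin{lem}\label{classical}
We have $\sigma(v)\xi\cdot\xi\sim\lr v^{-3}(|\xi|^2+|v\times\xi|^2)$. Moreover, $L(\mu p)=0$ for $p\in\cN$, and
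\begin{equation}\label{gap}
-\int L(\mu\vphi)\,\vphi\,dv\gs\big|\sqrt\mu\,(\vphi-P\vphi)\big|_{0,*}^2
\end{equation}
whenever $|\vphi|_{-l,*}<\infty$ for some $l$.
\end{lem}

In particular, $|f|_{l,*}^2\sim\int\lr v^{2l}(\sigma\na f\cdot\na f+\lr v^{-3}f^2)dv$.

\begin{lem}\label{upper}
In the sense of symmetric matrices,
\begin{equation}\label{kernel}
a*|g|\ls|g|_4\,\sigma .
\end{equation}
For every $l$,
\begin{equation}\label{Qv}
|Q(g,h)|_{l,-}\ls|g|_4|h|_{l,*}+|\na g|_4|h|_l ,
\end{equation}
and
\begin{equation}\label{Qx}
\|Q(g,h)\|_{Y_k'}\ls\|g\|_{X_{k_0}}\|h\|_{Y_k}+\|g\|_{Y_{k_0}}\|h\|_{X_k}.
\end{equation}
\end{lem}

\begin{proof}
Put $z=v-v_*$, so that $a(z)\xi\cdot\xi=|z|^{-3}|z\times\xi|^2$. If $|z|\ge\lr v/2$, this is $\ls\lr{v_*}^2\sigma(v)\xi\cdot\xi$, and $\int\lr{v_*}^2|g(v_*)|dv_*\ls|g|_4$. If $|z|<\lr v/2$, then $\lr{v_*}\ge\lr v/2$, and the Cauchy--Schwarz inequality gives
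\[
\int_{|z|<\lr v/2}|z|^{-1}|g(v_*)|\,dv_*\ls\lr v^{\frac12-4}|g|_4\le\lr v^{-3}|g|_4 .
\]
This proves \eqref{kernel}. Since $a\ge0$ and $\sigma$ is bounded, it follows that
\begin{equation}\label{flux}
|(a*g)\na h\cdot\xi|\ls|g|_4|\sigma^{\frac12}\na h||\sigma^{\frac12}\xi|,\qquad
|(a*\na g)\cdot\xi|\ls|\na g|_4|\sigma^{\frac12}\xi| .
\end{equation}
Taking $\xi=\na\phi$ and integrating gives \eqref{Qv}.

For \eqref{Qx}, note that the $H^2_x$ norms of $g$ with values in the spaces defined by $|g|_4$ and $|\na g|_4$ are bounded by $\|g\|_{X_{k_0}}$ and $\|g\|_{Y_{k_0}}$, respectively. For $\alpha=0$, use \eqref{Qv} with $l=k$ and $H^2_x\subset L^\infty_x$. For $|\alpha|=2$, use the Leibniz rule, \eqref{Qv} with $l=k-8$, and $H^2_x\subset L^\infty_x\cap W^{1,4}_x$.
\end{proof}

\begin{lem}\label{garding}
Let $l\ge9$ and $n=\lr v^{-2l}$. If $f=n\vphi$ and $|f|_l+|f|_{l,*}<\infty$, then
\begin{equation}\label{gard}
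\int L(n\vphi)\,\vphi\,dv\le-c|n\vphi|_{l,*}^2+C|\mu\vphi|_4^2 .
\end{equation}
In particular, $\int(Lf)\lr v^{2l}f\,dv\le-c|f|_{l,*}^2+C|f|_l^2$.
\end{lem}

\begin{proof}
By \eqref{Qv} and density we may take $\vphi\in C_c^\infty$. The identities $a(z)z=0$ and $\sum\pa_{ij}a_{ij}=-8\pi\delta_0$ give $a*\na\mu=-\sigma v$ and $\dv(\sigma v)=8\pi\mu$. They also give
\[
Q(\mu,f)=\dv\big(\sigma(\na f+vf)\big),\qquad Q(f,\mu)=(a*f):\na^2\mu+8\pi\mu f .
\]
Set $h=\sqrt n\,\vphi$ and $\vartheta=l\lr v^{-2}$. Then
\begin{align*}
-\int Q(\mu,f)\vphi&=\int\sigma\big(\na h+(1-\vartheta)vh\big)\cdot\big(\na h+\vartheta vh\big)\\
&=\int\sigma\na h\cdot\na h+\int\big(\vartheta(1-\vartheta)\,\sigma v\cdot v-4\pi\mu\big)h^2 .
\end{align*}
The last bracket is bounded, and it is $\gs\lr v^{-3}$ for large $|v|$. So the right side is at least $c|h|_{0,*}^2-C|\mu\vphi|_0^2$. By \eqref{mult}, $|h|_{0,*}\sim|f|_{l,*}$. Finally, \eqref{kernel} gives
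\[
\Big|\int Q(f,\mu)\vphi\Big|\ls|f|_4\int\lr v^2\mu|\vphi|+|f|_0|\mu\vphi|_0\ls|f|_{l,*}|\mu\vphi|_4 ,
\]
and Young's inequality concludes the proof.
\end{proof}

We turn to the operator $B$. The next bounds are uniform in the frame.

\begin{lem}\label{ion}
Let $l\ge0$, and let $p$ be a polynomial of degree at most three. Then
\begin{align}
\int|v+\om|^{-2}|f|\,dv&\ls\beta^2|f|_{9,*},\label{B0}\\
\Big|\int(Bf)\,p\,dv\Big|&\ls(\nu\beta+\zeta)|f|_{9,*},\label{B1}\\
\Big|\int(B\mu)\,\phi\,dv\Big|&\ls\nu\beta|\phi|_{-l,*}+\zeta|\phi|_{-l-\frac32}.\label{B2}
\end{align}
Let $w$ be a weight of order $l$. Suppose that $f\in H^1$ has compact support, and is either smooth or zero near $-\om$. Then, for every $\delta>0$,
\begin{equation}\label{B3}
\int(Bf)\,wf\,dv\le\delta\nu|f|_{l,*}^2+C_\delta(\nu\beta+\zeta)|f|_l^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\lr\om\le\lr v+|v+\om|$, either $2\beta|v+\om|\ge1$ or $2\beta\lr v\ge1$. Hence
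\begin{equation}\label{dich}
\frac1{|v+\om|}\le2\beta+\frac{(2\beta\lr v)^s}{|v+\om|}\qquad\text{for all }s\ge0 .
\end{equation}
Recall Hardy's inequality $\big||v+\om|^{-1}h\big|_0\le2|\na h|_0$. With $s=1$ in \eqref{dich}, it gives
\[
\big||v+\om|^{-1}h\big|_0\ls\beta\big(|h|_0+|\na h|_1\big),\qquad\text{and so}\qquad
\big||v+\om|^{-1}\lr v^{-2}\big|_0\ls\beta .
\]
The Cauchy--Schwarz inequality and these two bounds, the first with $h=\lr v^2f$, prove \eqref{B0}. The second bound and one integration by parts control the ion terms in \eqref{B1} and \eqref{B2} by $\nu\beta|\na f|_4$ and $\nu\beta|\lr v^3\mu\na\phi|_0$. The drift terms are bounded by $\zeta|f|_5$ and $\zeta\int\lr v^2\mu|\phi|$, because $|U|\le\zeta\lr v$ and $|\dv U|\ls\zeta$.

In \eqref{B3}, the drift contributes $\frac12\int(w\dv U-U\cdot\na w)f^2\ls\zeta|f|_l^2$. For the ion term we complete the square, and then use \eqref{dich} with $s=\frac12$ and Hardy's inequality for $\lr v^{l-3/2}f$:
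\begin{align*}
-\int a(v+\om)\na f\cdot\na(wf)&\le\int\frac{a(v+\om)\na w\cdot\na w}{4w}f^2
\ls\int\frac{\lr v^{2l-2}f^2}{|v+\om|}\\
&\ls\beta|f|_l^2+\beta^{\frac12}|f|_l|f|_{l,*}.
\end{align*}
Young's inequality gives \eqref{B3}.
\end{proof}

The last lemma justifies all the weighted energy estimates below. It does not assume that the ion dissipation is finite.

\begin{lem}\label{chain}
Fix a frame on $[0,\tau]$ and a weight $w$ of order $l\ge0$. Suppose that
\[
\pa_tf+\sqrt T\,v\cdot\na_xf=Bf+S,\qquad\|f(0)\|_l<\infty,
\]
and that $(1+\zeta)\|f\|_l$, $\|f\|_{l,*}$ and $\|S\|_{l,-}$ belong to $L^2(0,\tau)$. Then $f$ is continuous in time for the norm $\|\cdot\|_l$, and for every $\delta>0$,
\begin{equation}\label{basic}
\frac12\frac d{dt}(f,wf)\le(S,wf)+\delta\nu\|f\|_{l,*}^2+C_\delta(\nu\beta+\zeta)\|f\|_l^2 .
\end{equation}
Inequality \eqref{basic} also holds with $f_-$ in place of $f$, and the same $S$.
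\end{lem}

\begin{proof}
Choose smooth functions $0\le\psi_j\le1$, supported in $[1/j,2j]$ and equal to one on $[2/j,j]$, with $|\psi_j'(r)|\ls1/r$. Let $\chi_j=\psi_j(|V+\sqrt Tv|)$, let $\rho_j$ be an even mollifier in $x$, and set $f_j=\chi_j\,\rho_j*f$. We have
\[
a(v+\om)\na\chi_j=0,\qquad(\pa_t-U\cdot\na)\chi_j=T^{-\frac12}E\cdot\na\chi_j .
\]
Therefore $f_j$ solves the same equation as $f$, with source
\[
S_j=\chi_j\,\rho_j*S+T^{-\frac12}(E\cdot\na\chi_j)\,\rho_j*f .
\]
The function $f_j$ has compact support away from $v=-\om$. It lies in $L^2_tH^1_{x,v}$, and $\pa_tf_j\in L^2_tH^{-1}_{x,v}$. The usual chain rule for such functions and \eqref{B3} prove \eqref{basic} for $f_j$, for $(f_j)_-$ and for $f_j-f_i$, with the corresponding sources.

It remains to pass to the limit, and here the bounds may depend on the frame. We have $|\na\chi_j|\ls|v+\om|^{-1}\mathbf 1_{\{\chi_j\ne1\}}$. Use Hardy's inequality near $-\om$ and dominated convergence. They show that multiplication by $\chi_j$ is uniformly bounded for the norms $|\cdot|_{\pm l,*}$ and tends strongly to the identity. They also show that $\|f\na\chi_j\|_l\to0$ in $L^2_t$. Consequently:
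\begin{itemize}
\item $f_j\to f$ and $(f_j)_-\to f_-$ in $L^2_t$ for both norms $\|\cdot\|_l$ and $\|\cdot\|_{l,*}$;
\item the first term of $S_j$ is bounded in $L^2_t$ for $\|\cdot\|_{l,-}$, and converges weakly to $S$;
\item the second term of $S_j$ tends to zero in $L^2_t$ for $\|\cdot\|_l$.
\end{itemize}
Also $\|f_j\|_l\le\|f\|_l$ and $\|f_j(0)-f(0)\|_l\to0$. The inequality for $f_j-f_i$ now shows that $f_j$ converges in $\|\cdot\|_l$ uniformly in time. We can then let $j\to\infty$ in the other two inequalities.
\end{proof}

\section{Local existence and non-negativity}\label{local}

In this section the frame is constant, so $\nu$ and $\zeta=|E|/\sqrt T$ are constants.

\begin{prop}\label{loc}
There is $\delta_0\in(0,1)$, depending only on $k_0,k_1$, with the following property. Let $g_{\rm in}\in X_{k_1}$ satisfy $\mu+g_{\rm in}\ge0$ and $\|g_{\rm in}\|_{X_{k_0}}\le\delta_0$, and set
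\[
\tau=\delta_0^2\,\nu\,(\nu+\zeta)^{-2}.
\]
Then \eqref{eqg} has a solution $g\in C([0,\tau];X_{k_1})\cap L^2(0,\tau;Y_{k_1})$ with $g(0)=g_{\rm in}$ and $\mu+g\ge0$. Any solution in $L^\infty_tX_{k_0}\cap L^2_tY_{k_0}$ with the same datum agrees with $g$ for small times.
\end{prop}

\begin{proof}
\textit{Step 1: The linear problem.} Let $l\ge9$ and $w=\lr v^{2l}$. Consider
\begin{equation}\label{lin}
\pa_tf+\sqrt T\,v\cdot\na_xf=\nu Lf+Bf+S,\qquad f(0)=f_{\rm in},
\end{equation}
with $\|f_{\rm in}\|_l<\infty$ and $\|S\|_{l,-}\in L^2_t$. As in \cite{Deg}, we use the following theorem of Lions \cite[Chapter III]{Lions}. Let $H$ be a Hilbert space, and $\Phi\subset H$ a subspace with a stronger pre-Hilbert norm. Let $\mathfrak a$ be bilinear on $H\times\Phi$, continuous in its first argument, and such that $\mathfrak a(\phi,\phi)\ge c\|\phi\|_\Phi^2$. Then every bounded linear form on $\Phi$ equals $\mathfrak a(f,\cdot)$ for some $f\in H$.

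Take $\|f\|_H^2=\int_0^\tau(\|f\|_l^2+\|f\|_{l,*}^2)dt$ and $\Phi=C_c^\infty([0,\tau)\times\T^3\times\R^3)$, with $\|\phi\|_\Phi^2=\|\phi\|_H^2+\|\phi(0)\|_l^2$. Test \eqref{lin} against $e^{-2\lambda t}w\phi$. The resulting bilinear form is continuous in $f$, by \eqref{Qv} and since $a\in L^2_{\rm loc}$. Moreover,
\[
\mathfrak a(\phi,\phi)=\frac12\|\phi(0)\|_l^2+\int_0^\tau e^{-2\lambda t}\big(\lambda\|\phi\|_l^2-(\nu L\phi+B\phi,w\phi)\big)dt .
\]
This is coercive for large $\lambda$, by Lemma \ref{garding} and \eqref{B3}. Hence \eqref{lin} has a solution in $H$.

Since $(\nu+\zeta)\tau\le1$, Lemmas \ref{chain} and \ref{garding} and Gronwall's inequality show that every solution in $H$ is continuous in time and satisfies
\[
\sup_{[0,\tau]}\|f\|_l^2+\nu\int_0^\tau\|f\|_{l,*}^2\,dt\ls\|f_{\rm in}\|_l^2+\nu^{-1}\int_0^\tau\|S\|_{l,-}^2\,dt .
\]
In particular, the solution is unique. The coefficients do not depend on $x$, so we may apply this bound to $\pa_x^\alpha f$ with $l=k-4|\alpha|$, after mollifying in $x$. When the right side below is finite, we obtain $f\in C([0,\tau];X_k)$ and
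\begin{equation}\label{linest}
N_k(f)^2:=\sup_{[0,\tau]}\|f\|_{X_k}^2+\nu\int_0^\tau\|f\|_{Y_k}^2dt\ls\|f_{\rm in}\|_{X_k}^2+\nu^{-1}\int_0^\tau\|S\|_{Y_k'}^2dt .
\end{equation}

\textit{Step 2: The fixed point.} Let $g^0$ solve \eqref{lin} with datum $g_{\rm in}$ and source $B\mu$. Let $\Gamma(g,h)$ solve it with datum zero and source $\nu Q(g,h)$. By \eqref{B2}, $\|B\mu\|_{Y_k'}\ls\nu+\zeta$. So \eqref{linest}, \eqref{Qx} and the choice of $\tau$ give
\[
N_{k_0}(g^0)\ls\delta_0,\qquad N_{k_1}(g^0)<\infty,\qquad N_k(\Gamma(g,h))\ls N_{k_0}(g)N_k(h).
\]
For small $\delta_0$, the map $g\mapsto g^0+\Gamma(g,g)$ preserves the set
\[
\{g:\ N_k(g)\le2N_k(g^0)\text{ for }k=k_0,k_1\}
\]
and is a contraction on it for $N_{k_0}$. The set is complete for $N_{k_0}$, by lower semicontinuity of $N_{k_1}$. The fixed point $g$ solves \eqref{eqg}, and it is continuous in $X_{k_1}$ by Step 1.

Let $\tilde g$ be another solution in $L^\infty_tX_{k_0}\cap L^2_tY_{k_0}$. By Step 1, $\tilde g=g^0+\Gamma(\tilde g,\tilde g)$, and $\tilde g$ is continuous in $X_{k_0}$. On a short interval we thus have $N_{k_0}(\tilde g)\le2\delta_0$. On that interval $N_{k_0}(g-\tilde g)\le C\delta_0N_{k_0}(g-\tilde g)$, so $g=\tilde g$ there if $\delta_0$ is small.

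\textit{Step 3: Non-negativity.} The function $G=\mu+g$ solves the equation of Lemma \ref{chain} with $S=\nu Q(G,G)$. For small $\delta_0$, \eqref{kernel} gives $a*G\ge\sigma/2$. By \eqref{flux},
\[
(Q(G,G),G_-)\le-\frac12\|\sigma^{\frac12}\na G_-\|_0^2+C(1+\|g\|_{Y_{k_0}})\|G_-\|_0\|G_-\|_{0,*}.
\]
Lemma \ref{chain} with $w=1$ now yields
\[
\frac d{dt}\|G_-\|_0^2\ls\big(\nu+\zeta+\nu\|g\|_{Y_{k_0}}^2\big)\|G_-\|_0^2 .
\]
The coefficient is integrable and $G_-(0)=0$, so $G_-=0$.
\end{proof}

\section{Growth estimates for \texorpdfstring{$V$ and $T$}{V and T}}\label{growth}

In this section and the next, $F\ge0$ is a solution of \eqref{main} in $C([0,t_*];X_{k_1})\cap L^2(0,t_*;Y_{k_1})$. By \eqref{Qv} and \eqref{B1}, the equation can be tested against polynomials in $v$ of degree at most three. The operator $Q$ conserves mass, momentum and energy. Also $a(v)v=0$ and $\dv a=-2v/|v|^3$. Hence the mass remains one, and the moments \eqref{VT} satisfy
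\begin{equation}\label{ode}
V'=E-2R,\qquad T'=\frac43V\cdot R,\qquad R=\iint\frac v{|v|^3}F\,dv\,dx .
\end{equation}
Here $R\in L^2_t$ by \eqref{B0}, and $T>0$ because $F$ is a probability density. So the moments form a frame, and we work in it from now on. We abbreviate
\[
D_k=\|g\|_{Y_k}^2,\qquad b(t)=\frac1{1+|E|t}.
\]

In this frame, $TR=\iint(v+\om)|v+\om|^{-3}(\mu+g)\,dv\,dx$. By Newton's theorem, the contribution of $\mu$ equals
\[
\frac\om{|\om|^3}\int_{|v|<|\om|}\mu\,dv=\beta^3\om+O(\beta^3).
\]
By \eqref{B0}, the contribution of $g$ is $O(\beta^2D_{k_0}^{1/2})$. Since $\beta^3|\om|^2=\beta-\beta^3$, we obtain
\begin{equation}\label{R}
|V'-E|\ls\frac{\beta^2}T\big(1+D_{k_0}^{\frac12}\big),\qquad
\Big|T'-\frac{4\beta}{3\sqrt T}\Big|\ls\frac{\beta^2+\beta D_{k_0}^{\frac12}}{\sqrt T}.
\end{equation}
In particular,
\begin{equation}\label{zeta}
\zeta\ls\nu\beta\big(1+D_{k_0}^{\frac12}\big).
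\end{equation}

\begin{lem}\label{moments}
Let $|E|\ge1$, and let $\Delta$ be as in \eqref{VTlong}. Suppose that $\Delta\le T_0/2$ on $[0,t_*]$ and that $\int_0^{t_*}\nu D_{k_0}dt\le1$. Then, on $[0,t_*]$,
\[
\frac{T_0}2\le T\ls1+\ln(1+t),\qquad\beta\ls\sqrt T\,b,\qquad\Delta\ls|E|^{-\frac12}.
\]
\end{lem}

\begin{proof}
The bounds for $T$ follow from $\Delta\le T_0/2$ and
\begin{equation}\label{intb}
\int_0^tb\,ds=\frac{\ln(1+|E|t)}{|E|}\le1+\frac{\ln(1+t)}{|E|}.
\end{equation}
They imply $T\ls b^{-1/3}$. Put $r=\sqrt T/\beta=(T+|V|^2)^{1/2}$. Then
\[
|r-b^{-1}|\le\sqrt T+|V-Et|+1\ls\sqrt T\le r .
\]
Hence $r^{-1}\ls b$, which is the bound for $\beta$, and $|r^{-1}-b|\ls\sqrt T\,b^2$. Now \eqref{R} gives
\[
|V'-E|+\Big|T'-\frac43b\Big|\ls\sqrt T\,b^2+bD_{k_0}^{\frac12}\ls b^{\frac32}+b^{\frac34}(\nu D_{k_0})^{\frac12}.
\]
We integrate, and use the Cauchy--Schwarz inequality and $\int_0^\infty b^{3/2}dt=2/|E|$.
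\end{proof}

\section{The energy functional}\label{energy}

\subsection{Control of the fluid part}
We first construct the Kawashima functional.

\begin{lem}\label{macro}
There is a linear operator $K$, symmetric for $(\cdot,\cdot)$, of the form
\begin{equation}\label{K}
Kf=\sum_{|\gamma|\le3}k_\gamma(x)v^\gamma,\qquad\int k_\gamma\,dx=0,\qquad\|k_\gamma\|_{H^1_x}\ls\|f\|_5,
\end{equation}
with the following property. Let $l\ge9$, let $f$ satisfy \eqref{zero}, and write $f=f_0+r$, where $f_0(x,\cdot)\in\mu\cN$ for each $x$. Then
\begin{equation}\label{Kest}
(v\cdot\na_xf,Kf)\ge c\|f_0\|_{l,*}^2-C\|r\|_{l,*}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\hat f(\xi,v)$ be the Fourier coefficients in $x$. For $\xi\ne0$, put $u=v\cdot\xi/|\xi|$ and $[p]=\int p\hat f(\xi,v)\,dv$. Let $\phi_1,\dots,\phi_5$ be a real orthonormal basis of $\cN$ in $L^2(\mu\,dv)$. Set
\[
\psi_j=(1-P)(u\phi_j)\quad(1\le j\le5),\qquad\phi_0=1,\qquad\psi_0=\eta_0u,
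\]
where $\eta_0>0$ is chosen below. Define $K$ by polarizing the quadratic form
\[
(f,Kf)=\sum_{\xi\ne0}\frac1{2\pi|\xi|}\sum_{j=0}^5\operatorname{Im}\big([\psi_j]\overline{[\phi_j]}\big).
\]
Only moments of order at most three occur, so \eqref{K} holds. Since $v\cdot\na_x$ acts as multiplication by $2\pi i|\xi|u$,
\[
2(v\cdot\na_xf,Kf)=\sum_{\xi\ne0}J_\xi(\hat f),\qquad
J_\xi(\hat f)=\sum_{j=0}^5\operatorname{Re}\big([u\psi_j]\overline{[\phi_j]}-[\psi_j]\overline{[u\phi_j]}\big).
\]
The Hermitian forms $J_\xi$ involve moments of order at most four. They are therefore bounded by $C|\hat f|_6^2\le C|\hat f|_{l,*}^2$.

Suppose that $\hat f=\mu p$, with $p$ in the complexification of $\cN$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu\,dv)$. Then $[\psi_j]=0$ for $j\ge1$, and
\[
J_\xi(\mu p)=\|(1-P)(up)\|_\mu^2+\eta_0\big(\operatorname{Re}([u^2]\overline{[1]})-|[u]|^2\big).
\]
Write $p=p_0+p'$, with $p_0$ constant and $p'$ orthogonal to the constants. The product $up$ lies in $\cN$ exactly when $p$ is constant. So the first term is at least $c\|p'\|_\mu^2$, and $c$ does not depend on $\xi$ by rotation invariance. The second term is at least $\eta_0(\frac12|p_0|^2-C\|p'\|_\mu^2)$. Fixing $\eta_0$ small, we get $J_\xi(\mu p)\gs\|p\|_\mu^2\sim|\mu p|_{l,*}^2$.

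For general $f$, Young's inequality then gives $J_\xi(\hat f)\ge c|\hat f_0|_{l,*}^2-C|\hat r|_{l,*}^2$. At $\xi=0$, condition \eqref{zero} gives $|\hat f_0|_{l,*}\ls|\hat r|_{l,*}$. Summing over $\xi$ proves \eqref{Kest}.
\end{proof}

\subsection{Coercivity with a polynomial weight}
The following estimate is the core of the proof. The parameter $s$ will be $T^{-2}$, the ratio of the collision and transport coefficients in \eqref{eqg}.

\begin{prop}\label{coercive}
Let $l\ge9$ and $s_0>0$. There are $\kappa,\eta\in(0,1)$, depending only on $l$ and $s_0$, such that the following holds for
\[
w=\big(\mu+\kappa\lr v^{-2l}\big)^{-1}.
\]
If $0<s\le s_0$, $\|f\|_l+\|f\|_{l,*}<\infty$, and $f$ satisfies \eqref{zero}, then
\begin{gather}
(f,wf+\eta sKf)\sim\|f\|_l^2,\label{equiv}\\
(Lf,wf)+\eta\,(sLf-v\cdot\na_xf,Kf)\le-c\|f\|_{l,*}^2 .\label{coer}
\end{gather}
The constants depend only on $l$ and $s_0$, and $w$ is a weight of order $l$.
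\end{prop}

\begin{proof}
For each fixed $\kappa$, it is clear that $w$ is a weight of order $l$. Moreover, $w\gs\lr v^{2l}$ uniformly in $\kappa\le1$. Hence \eqref{K} gives \eqref{equiv} when $\eta$ is below a threshold independent of $\kappa$.

Put $\vphi=wf$, and decompose
\[
f=f_0+f_1+\kappa f_2,\qquad f_0=\mu P\vphi,\quad f_1=\mu(\vphi-P\vphi),\quad f_2=\lr v^{-2l}\vphi .
\]
Write $A_i=\|f_i\|_{l,*}^2$. In the next three displays, the constants do not depend on $\kappa$ or $\eta$.

We use the identity \eqref{key}. By \eqref{gap} and \eqref{mult}, its first term contributes at most $-cA_1$. To the second term we apply \eqref{gard}, with $\mu\vphi=f_0+f_1$. This gives
\[
(Lf,wf)\le-cA_1-c\kappa A_2+C\kappa(A_0+A_1).
\]
Next let $r=f_1+\kappa f_2$, so that $Lf=Lr$. By \eqref{Qv} and \eqref{K},
\[
|(Lf,Kf)|\le\|Lr\|_{5,-}\|Kf\|_{-5,*}\ls\|r\|_{l,*}\big(\|f_0\|_{l,*}+\|r\|_{l,*}\big).
\]
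Together with \eqref{Kest} and Young's inequality, this bounds $(sLf-v\cdot\na_xf,Kf)$ by $-cA_0+C(A_1+\kappa^2A_2)$. The left side of \eqref{coer} is therefore at most
\[
-(c\eta-C\kappa)A_0-(c-C\eta-C\kappa)A_1-\kappa(c-C\eta\kappa)A_2 .
\]
Choose first $\eta$ small, and then $\kappa$ small compared with $\eta$. All three coefficients in parentheses are then positive, and $\|f\|_{l,*}^2\ls A_0+A_1+A_2$.
\end{proof}

\subsection{The energy inequality}
Take $s_0=4T_0^{-2}$, and let $w_l,\eta_l$ be given by Proposition \ref{coercive}. For $k\in\{k_0,k_1\}$ define
\[
Z_k=\sum_{|\alpha|=0,2}\big(\pa_x^\alpha g,\ w_l\,\pa_x^\alpha g+\eta_lT^{-2}K\pa_x^\alpha g\big),\qquad l=k-4|\alpha| .
\]
If $T\ge T_0/2$, then $Z_k\sim\|g\|_{X_k}^2$.

\begin{prop}\label{ineq}
There is $\delta_1>0$, depending only on $k_0,k_1,T_0$, with the following property. If $T\ge T_0/2$ and $\|g\|_{X_{k_0}}\le\delta_1$ on $[0,t_*]$, then
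\begin{equation}\label{Zineq}
Z_k'+c\nu D_k\le C\nu(\beta+D_{k_0})Z_k+C\nu\beta^2,\qquad k=k_0,k_1 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\alpha$ and put $f=\pa_x^\alpha g$, which satisfies \eqref{zero}. We drop the index of $w$ and $\eta$, and set $\phi=wf+\eta T^{-2}Kf$. Apply $\pa_x^\alpha$ to \eqref{eqg}. We treat $(f,wf)$ by Lemma \ref{chain}, and differentiate $(f,Kf)$ one Fourier mode at a time. The term $B\mu$ does not depend on $x$, so it is orthogonal to $Kf$. Since $\sqrt T\,T^{-2}=\nu$, we obtain
\begin{align*}
\frac12\frac d{dt}(f,\phi)\le{}&\nu\big[(Lf,wf)+\eta(T^{-2}Lf-v\cdot\na_xf,Kf)\big]+\delta\nu\|f\|_{l,*}^2+I_1+I_2+I_3+I_4,
\end{align*}
where
\begin{gather*}
I_1=\nu(\pa_x^\alpha Q(g,g),\phi),\qquad I_2=(\pa_x^\alpha B\mu,wf),\qquad I_3=\eta T^{-2}(Bf,Kf),\\
I_4=C_\delta(\nu\beta+\zeta)\|f\|_l^2-\eta T^{-3}T'(f,Kf).
\end{gather*}
By \eqref{coer}, and for a fixed small $\delta$, the terms before $I_1$ sum to at most $-c\nu\|f\|_{l,*}^2$.

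We have $\|\phi\|_{-l,*}\ls\|f\|_{l,*}$. Use \eqref{Qx} for $I_1$, \eqref{B2} for $I_2$, and \eqref{B1} and \eqref{K} for $I_3$. With \eqref{zeta} and $\beta\le1$, we find
\begin{align*}
|I_1|&\ls\nu\delta_1D_k+\nu(D_{k_0}Z_k)^{\frac12}D_k^{\frac12},\\
|I_2|&\ls\nu\beta D_k^{\frac12}+\zeta\min\{D_k,Z_k\}^{\frac12}\ls\nu\beta D_k^{\frac12}+\nu\beta(D_{k_0}Z_k)^{\frac12},\\
|I_3|&\ls(\nu\beta+\zeta)Z_k^{\frac12}D_k^{\frac12}\ls\nu\big((\beta+D_{k_0})Z_k\big)^{\frac12}D_k^{\frac12},\\
|I_4|&\ls(\nu\beta+\zeta)Z_k\ls\nu(\beta+D_{k_0})Z_k .
\end{align*}
Sum over $\alpha$, apply Young's inequality, and take $\delta_1$ small.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Set
\[
\vep=\|g(0)\|_{X_{k_1}}^2+|E|^{-1},\qquad\gamma=\theta-\frac q2,\qquad\rho=2(1-\theta)+\gamma .
\]
Since $\frac23<\theta<1$ and $\theta+\theta^2\le q<2\theta$, we have $q>1$, $0<\gamma\le\frac18$ and $\rho<1$. We shall take $\vep<1$ small in terms of $k_0,k_1,q,V_0,T_0$; this determines $\vep_1$ and $\vep_2$.

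\smallskip
\textit{Step 1: The a priori bounds.} Let $F$ be a solution on $[0,t_*]$, as in Section \ref{growth}. Assume that on this interval
\begin{equation}\label{boot}
\Delta\le\frac{T_0}2,\qquad\int_0^t\nu D_{k_0}\,ds\le1,\qquad\|g\|_{X_{k_0}}\le\min\{\delta_0,\delta_1\}.
\end{equation}
Lemma \ref{moments} gives $\Delta\ls|E|^{-1/2}$. It also gives $\nu\beta\ls b$, $\nu\beta^2\ls b^2$ and $(1+t)^{-\gamma}\ls\nu\ls1$. Thus \eqref{Zineq} becomes
\begin{equation}\label{Zb}
Z_k'+c\nu D_k\le C_1(b+\nu D_{k_0})Z_k+C_1b^2 .
\end{equation}
Let $\Lambda(t)=\exp\big(C_1\int_0^t(b+\nu D_{k_0})ds\big)$ and $z_k=Z_k/\Lambda$. If $|E|\ge C_1/\gamma$, then \eqref{intb} and \eqref{boot} give $1\le\Lambda\ls(1+t)^\gamma$. Moreover,
\begin{equation}\label{z}
z_k'+c\nu D_k/\Lambda\le C_1b^2 .
\end{equation}
Since $\int_0^\infty b^2dt=|E|^{-1}$, it follows that $z_{k_0}+z_{k_1}\ls\vep$.

\smallskip
\textit{Step 2: Decay.} For every $\lambda>0$,
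\[
\lambda\le\lr v^{-3}+\lambda^{\frac1{1-\theta}}\lr v^{2(k_1-k_0)},
\]
as one sees by distinguishing whether $\lambda\lr v^3\le1$. With $\lambda=(1+t)^{-2(1-\theta)}$, this yields
\[
(1+t)^{-2(1-\theta)}Z_{k_0}\ls D_{k_0}+(1+t)^{-2}Z_{k_1}.
\]
For $t\ge1$ we also have $b^2\ls\vep(1+t)^{-2}$. Inserting both bounds into \eqref{z}, we get
\[
z_{k_0}'+c_1(1+t)^{-\rho}z_{k_0}\le C\vep(1+t)^{-2},\qquad t\ge1 .
\]
As $\rho<1$, we can fix $t_1\ge1$ with $4(1+t_1)^{\rho-1}\le c_1$. For a large constant $M$, the function $M\vep(1+t)^{\rho-2}$ is a supersolution for $t\ge t_1$. By Step 1, it also dominates $z_{k_0}$ for $t\le t_1$. Hence
\begin{equation}\label{final}
\|g(t)\|_{X_{k_0}}^2\ls\Lambda z_{k_0}\ls\vep(1+t)^{\gamma+\rho-2}=\vep(1+t)^{-q}.
\end{equation}
Finally, integrate \eqref{Zb} with $k=k_0$, and use \eqref{final}, \eqref{boot} and $b\le(1+t)^{-1}$. This gives $\int_0^{t_*}\nu D_{k_0}dt\ls\vep$.

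For small $\vep$, all three inequalities in \eqref{boot} are therefore strict. They are strict at $t=0$, and their left sides are continuous in time. So \eqref{boot}, \eqref{final} and \eqref{VTlong} hold on the whole interval of existence of any solution as in Section \ref{growth}.

\smallskip
\textit{Step 3: Global existence and uniqueness.} Proposition \ref{loc}, in the constant frame $(V_0,T_0)$, gives such a solution on a first interval. Suppose that it has been constructed on $[0,t_*]$. By \eqref{boot}, Proposition \ref{loc} applies at time $t_*$ in the constant frame $(V(t_*),T(t_*))$. It extends the solution by a time which depends only on $|E|$ and $T(t_*)$. By Lemma \ref{moments}, this time is bounded below as long as $t_*$ stays bounded. Hence the solution is global, and it satisfies \eqref{decay} and \eqref{VTlong}.

Let $\tilde F\in L^\infty(0,\tau;X_{k_0})\cap L^2(0,\tau;Y_{k_0})$ be another solution with datum $F_0$. Both solutions are weakly continuous in time, so there is a largest $t_*\in[0,\tau]$ such that they agree on $[0,t_*]$. If $t_*<\tau$, the uniqueness part of Proposition \ref{loc}, applied at $t_*$ in the frame $(V(t_*),T(t_*))$, shows that they agree a little longer. Therefore $t_*=\tau$.
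\end{proof}

\end{document}
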